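\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\G}{\Gamma}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Edge-Distance-Regularity\\ Is Decided by a Spanning Forest}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An edge of a graph is completely regular when the distance partition around it is equitable. A connected graph all of whose edges have this property is known to be a bipartite distance-regular graph or a generalized odd graph. We prove that, for a graph with $n$ vertices and diameter at least three, it suffices to assume the property for $n-2$ edges containing no cycle. Nothing is assumed about the degrees or the intersection numbers, and $n-2$ cannot be replaced by $n-3$. In diameter two even a spanning tree does not suffice. We characterize the exceptions, and give an infinite family of them in which the proportion of completely regular edges tends to one.
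\end{abstract}

\section{Introduction}

Our general references for distance-regular graphs are Brouwer, Cohen, and Neumaier \cite{bcn} and the survey by Van Dam, Koolen, and Tanaka \cite{dkt}. Completely regular codes are understood in the sense of Neumaier \cite{n92}, that is, in terms of equitable partitions.

A graph is \emph{edge-distance-regular} when all its edges are completely regular codes with the same intersection numbers. The notion is due to Fiol and Garriga \cite{fg}, and its spectral theory was developed by C\'amara, Dalf\'o, F\`abrega, Fiol, and Garriga \cite{cdffg}. C\'amara, Dalf\'o, Delorme, Fiol, and Suzuki \cite[Theorem~2.1]{cddfs} proved that a connected graph is edge-distance-regular if and only if it is a bipartite distance-regular graph or a \emph{generalized odd graph}. The latter is a distance-regular graph of diameter $D$ with $a_0=\cdots=a_{D-1}=0\neq a_D$. Later, in his study of completely regular clique graphs, Suzuki \cite{s14} showed that the intersection numbers need not be assumed equal (see also \cite[Section~12]{dkt}). This parallels the theorem of Godsil and Shawe-Taylor \cite{gs} for vertices. Both \cite{cddfs} and \cite{s14} require every edge to be completely regular. At the other extreme, by a result of Martin \cite{m92}, a single edge is enough if the graph is already known to be distance-regular.

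Here we ask how many edges are needed in an arbitrary connected graph. For diameter at least three we show that a spanning forest with two trees suffices (Theorem~\ref{main}), whereas one with three trees need not. For diameter two we characterize the graphs having a spanning tree of completely regular edges (Theorem~\ref{two}). Some of them are not distance-regular, but a completely regular edge closing an odd cycle rules these out. We use the edge-distance polynomials of \cite{cdffg}, and we aim at the relation between them and the distance matrices found in \cite{cddfs}. The proofs in \cite{cddfs} run over all the edges. We propagate single matrix entries along the trees instead.

We now fix the notation. All graphs are finite and simple, and $\G=(V,E)$ is connected, with $n$ vertices, diameter $D$, adjacency matrix $A$, and distance matrices $A_i$. We write $J$ for the all-one matrix, $\chi_S$ for the characteristic vector of $S\subset V$, and $m(u,w)$ for the number of common neighbors of two distinct vertices. If $\dist(u,w)=i$, then $c_i(u,w)$ and $a_i(u,w)$ count the neighbors of $u$ at distance $i-1$ and $i$ from $w$, respectively. When such a number depends only on $i$, we call it \emph{well defined} and write $c_i$ or $a_i$.

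For an edge $e=uv$, let $\tilde V_i=\tilde V_i(e)$, $0\le i\le\tilde d$, be the nonempty sets of vertices at distance $i$ from $\{u,v\}$. The edge is \emph{completely regular} if the numbers $\tilde c_i,\tilde a_i,\tilde b_i$ of neighbors that a vertex of $\tilde V_i$ has in $\tilde V_{i-1},\tilde V_i,\tilde V_{i+1}$ depend only on $i$. In this case the polynomials given by $\tilde p_{-1}=0$, $\tilde p_0=1$, and
\begin{equation}\label{rec}
x\tilde p_i=\tilde b_{i-1}\tilde p_{i-1}+\tilde a_i\tilde p_i+\tilde c_{i+1}\tilde p_{i+1},\qquad 0\le i<\tilde d,
\end{equation}
satisfy $\tilde p_i(A)\chi_e=\chi_{\tilde V_i}$. For $0\le i\le \tilde d$ put $Q_i=(\tilde p_0+\cdots+\tilde p_i)(A)$. This matrix is symmetric, it vanishes on pairs at distance greater than $i$, and for every vertex $w$,
\begin{equation}\label{sum}
Q_i(u,w)+Q_i(v,w)=
\begin{cases}1&\text{if }\dist(w,uv)\le i,\\ 0&\text{otherwise.}\end{cases}
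\end{equation}
If $\G$ is $k$-regular, adding the equations (\ref{rec}) gives
\begin{equation}\label{recQ}
\tilde c_{i+1}Q_{i+1}=AQ_i-(k-\tilde b_i-\tilde c_{i+1})Q_i-\tilde b_iQ_{i-1},\qquad 1\le i<\tilde d.
\end{equation}

Suppose moreover that $uv$ lies in no triangle, so that $\tilde c_1=1$ and $Q_1=A$, and that $\tilde d\ge2$. We then write
\[
\nu=\tilde a_1+1=k-\tilde b_1,\qquad \gamma=\tilde c_2,\qquad \mu=\gamma-\nu,
\]
so that $0<\nu<k$ and
\begin{equation}\label{G}
G:=\gamma Q_2=A^2+\mu A-(k-\nu)I.
\end{equation}
Thus $G(w,w)=\nu$, and for $z\ne w$ the entry $G(w,z)$ is $m(w,z)+\mu$ or $m(w,z)$ according as $w$ and $z$ are adjacent or not. By (\ref{sum}),
\begin{equation}\label{msum}
m(u,z)+m(v,z)=\nu,\ \gamma,\ 0\quad\text{for }\dist(z,uv)=1,\ 2,\ \ge3,\text{ respectively}.
\end{equation}
Finally, $|\tilde V_1|=2(k-1)$ and $\gamma|\tilde V_2|=(k-\nu)|\tilde V_1|$, whence
\begin{equation}\label{count}
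(n-2k)\gamma\ge 2(k-1)(k-\nu),\quad\text{with equality if and only if }\tilde d=2.
\end{equation}

\section{The characterization}

Our main result is the following.

\begin{theorem}\label{main}
Let $\G$ be a connected graph with diameter $D\ge3$. Then the following statements are equivalent:
\begin{itemize}
\item[$(a)$] $\G$ is edge-distance-regular;
\item[$(b)$] $\G$ has a spanning forest with at most two trees, all of whose edges are completely regular in $\G$;
\item[$(c)$] $\G$ is a bipartite distance-regular graph or a generalized odd graph.
\end{itemize}
\end{theorem}

We identify a tree $T$ of such a forest with its vertex set, which may be a single vertex. The edges of the forest are called \emph{tree edges}, whereas an edge \emph{inside} $T$ is any edge of $\G$ with both ends in $T$. The two color classes of $T$ are $T^+$ and $T^-$, and $T$ is \emph{large} if it has at least two tree edges.

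\begin{lemma}\label{regular}
Let $\G$ be a noncomplete graph with a forest as in $(b)$, and let $T$ be a large tree of the forest. Then $\G$ is regular, and no tree edge of $T$ lies in a triangle.
\end{lemma}

\begin{proof}
The ends of a completely regular edge have equal degrees, so the degree is constant on each tree. For every tree edge $e$ of $T$, the set $\tilde V_1(e)$ meets $T$, and its vertices have equal degrees. Hence every vertex with a neighbor in $T$ has the same degree as the vertices of $T$. Since $\G$ is connected, it is regular.

A completely regular edge lying in a triangle has $\tilde c_1=2$, so its ends have the same closed neighborhood. Suppose that this happens for a tree edge $uv$ of $T$, and let $vw$ be another tree edge. Then $vw$ lies in the triangle $uvw$, so $u,v,w$ all have the same closed neighborhood. Thus $w\in\tilde V_1(uv)$ has no neighbor in $\tilde V_2(uv)$, and $\tilde V_2(uv)=\emptyset$. Then $\G$ is complete, a contradiction.
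\end{proof}

The next lemma is a local substitute for Suzuki's result on the equality of the intersection numbers.

\begin{lemma}\label{same}
Let $e\neq f$ be completely regular edges of a $k$-regular graph, neither lying in a triangle. They have the same intersection numbers in each of the following cases:
\begin{itemize}
\item[$(i)$] $e$ and $f$ share a vertex;
\item[$(ii)$] $e$ and $f$ are disjoint and joined by two edges;
\item[$(iii)$] $e$ and $f$ are disjoint, are joined by exactly one edge, and have the same $\tilde a_1$.
\end{itemize}
\end{lemma}

\begin{proof}
For a polynomial $p$, put $\varphi_e(p)=\chi_e^\top p(A)\chi_e$. Let $i,j$ be the distances from $e$ to the ends of $f$. Since $p(A)\chi_e$ is constant on each $\tilde V_h(e)$, we have
\[
\chi_f^\top p(A)\chi_e=\varphi_e(rp),\qquad\text{where}\quad r=\frac{\tilde p_i}{|\tilde V_i|}+\frac{\tilde p_j}{|\tilde V_j|}.
\]
In the three cases, $\{i,j\}$ is $\{0,1\}$, $\{1,1\}$, and $\{1,2\}$, respectively, and the same holds with $e$ and $f$ interchanged. Moreover,
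\[
\frac{\tilde p_0}{|\tilde V_0|}=\frac12,\qquad
\frac{\tilde p_1}{|\tilde V_1|}=\frac{x-1}{2(k-1)},\qquad
\frac{\tilde p_2}{|\tilde V_2|}=\frac{(x-\tilde a_1)(x-1)-k+1}{2(k-1)(k-1-\tilde a_1)}.
\]
So both edges give the same polynomial $r$, of degree $1$ or $2$. As $p(A)$ is symmetric, $\varphi_e(rp)=\varphi_f(rp)$ for every $p$. Both functionals take the value $2$ at $1$ and at $x$, so division by $r$ shows that $\varphi_e=\varphi_f$.

The $\tilde p_i$ are orthogonal polynomials for $\varphi_e$. Hence $\varphi_e$ determines $\tilde d$ and the coefficients $\tilde a_i$ and $\tilde b_{i-1}\tilde c_i$ of the monic three-term recurrence. Together with $\tilde c_0=0$ and $\tilde a_i+\tilde b_i+\tilde c_i=k$, these determine all the intersection numbers.
\end{proof}

In particular, all tree edges of a large tree have the same matrices $Q_i$.

\begin{lemma}\label{flip}
Let $T$ be a tree of completely regular edges with the same intersection numbers, let $0\le i\le\tilde d$, and let $w\in V$. Then the set $\{Q_i(u,w),\,1-Q_i(u,w)\}$ does not depend on $u\in T$. Suppose that this set is not $\{0,1\}$, or that every tree edge of $T$ is within distance $i$ of $w$. Then $Q_i(\cdot,w)$ is constant on $T^+$ and on $T^-$, and the two values add up to $1$.
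\end{lemma}

\begin{proof}
By (\ref{sum}), the entries at the two ends of a tree edge add up to $1$ if that edge is within distance $i$ of $w$. Otherwise both ends are at distance greater than $i$ from $w$, and both entries are $0$.
\end{proof}

Note that if the set in Lemma~\ref{flip} is not $\{0,1\}$, then no entry vanishes, so all of $T$ is within distance $i$ of $w$. The theorem is proved by induction on the distance. We state the first step now and prove it in Section~\ref{first}.

\begin{proposition}\label{start}
Let $D\ge3$, and let $\G$ have a spanning forest with two trees whose edges are completely regular. Then $\G$ is regular and triangle-free, $c_2$ is well defined, all tree edges have the same intersection numbers, $\tilde d\ge2$, and $Q_2=I+A_2$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
The implication $(c)\Rightarrow(a)$ is part of \cite[Theorem~2.1]{cddfs}, and $(a)\Rightarrow(b)$ is trivial. Assume $(b)$. Deleting a tree edge if necessary, we may suppose that there are exactly two trees, $K$ and $L$. Let $k$ be the degree of $\G$, and consider the statement
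\[
S(i):\qquad
\begin{array}{l}
a_0=\cdots=a_{i-1}=0,\quad c_1,\ldots,c_i\text{ are well defined, and}\\
Q_j=A_j+A_{j-2}+A_{j-4}+\cdots\quad\text{for all }j\le i.
\end{array}
\]
Proposition~\ref{start} gives $S(2)$. Suppose that $S(i)$ holds, with $2\le i<\tilde d$, and put $\tau=(k-\tilde b_i)/\tilde c_{i+1}>0$. If $j=\dist(u,w)$ is less than $i$, all neighbors of $u$ are at distance $j\pm1$ from $w$. Hence (\ref{recQ}) gives
\begin{equation}\label{entries}
Q_{i+1}(u,w)=
\begin{cases}
\tau&\text{if }j<i\text{ and }j\equiv i+1\pmod 2,\\
1-\tau&\text{if }j<i\text{ and }j\equiv i\pmod 2,\\
1-\tau+a_i(u,w)/\tilde c_{i+1}&\text{if }j=i,\\
c_{i+1}(u,w)/\tilde c_{i+1}&\text{if }j=i+1.
\end{cases}
\end{equation}
Each of the blocks $K\times K$, $K\times L$, and $L\times L$ contains a pair at distance at most $1<i$. By Lemma~\ref{flip}, applied in both variables, every entry of $Q_{i+1}$ is therefore $\tau$ or $1-\tau$.

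Assume that $i+1<\tilde d$. Then $Q_{i+1}$ has a zero entry, so $\tau=1$ and $Q_{i+1}$ is a $0$--$1$ matrix. Its entries at distance $i+1$ are positive, so they equal $1$, and $c_{i+1}=\tilde c_{i+1}$ is well defined. Suppose that $Q_{i+1}(u,w)=1$ for some pair at distance $i$. At most one vertex lies on no tree edge, so by symmetry we may take a tree edge $uv$. By (\ref{sum}), $Q_{i+1}(v,w)=0$. All entries at distance $i\pm1$ equal $1$, so $\dist(v,w)=i$. But then $Q_i(u,w)+Q_i(v,w)=2$, contrary to (\ref{sum}). Hence the entries at distance $i$ vanish, $a_i=0$, and $S(i+1)$ holds.

It remains to examine $Q=Q_{\tilde d}$. If $\tilde d=2$, then $Q=I+A_2$. Otherwise $S(\tilde d-1)$ holds, and $Q$ is given by (\ref{entries}) with $i=\tilde d-1$. In both cases there is a number $\kappa$ such that $Q$ equals $\frac12+\kappa$ on the diagonal and $\frac12-\kappa$ on all adjacent pairs. Let $\sigma\in\{\pm1\}^V$ be a proper coloring of the forest. Every vertex is within distance $\tilde d$ of every tree edge. So, by Lemma~\ref{flip}, on each block $Q-\frac12J$ is a multiple of $\sigma\sigma^\top$. The factor is $\kappa$ on the two diagonal blocks. It is $\pm\kappa$ on $K\times L$, because this block contains an adjacent pair. After changing the sign of $\sigma$ on $L$ if necessary, we obtain
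\[
Q=\tfrac12J+\kappa\,\sigma\sigma^\top .
\]

If $\kappa=0$, then $\tilde d\ge3$ and $Q$ has no zero entry, so $D=\tilde d$. Now (\ref{entries}) gives $\tau=\frac12$, $a_{D-1}=0$, and $c_D=\frac12\tilde c_D$. Thus $\G$ is distance-regular with $a_0=\cdots=a_{D-1}=0$.

If $\kappa\ne0$, then $\sigma$ takes opposite values on the ends of every edge, so $\G$ is bipartite. Consequently $Q$ is constant on the pairs at distance $\tilde d$, and $c_{\tilde d}$ is well defined, by (\ref{entries}) or by $S(2)$. Every vertex on a tree edge has eccentricity at most $\tilde d+1$, so $D\le\tilde d+1$. Since $c_D=k$ in any regular bipartite graph, all the $c_i$ are well defined, and $\G$ is distance-regular.
\end{proof}

\subsection{The first step of the induction}\label{first}

We now prove Proposition~\ref{start}. The only graph with $n\le4$ and $D\ge3$ is a path, and it has just one completely regular edge. Hence $n\ge5$, and some tree is large. By Lemma~\ref{regular}, $\G$ is regular, of degree $k\ge2$. Since $D\ge3$, we have $n\ge2k+2$, so $\tilde d\ge2$ for every edge. Thus each large tree $T$ has its own $\nu,\gamma,\mu$, and $G$. We need four facts about them.

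\begin{itemize}
\item[(F1)] \emph{If $\mu\ne0$, any two vertices of $T$ are within distance $2$ in $\G$, and $G(u,z)$ is $\nu$ or $\mu$ according as $u,z\in T$ have the same color or not.}

This is Lemma~\ref{flip}, since $G(z,z)=\nu\notin\{0,\gamma\}$.

\item[(F2)] \emph{If $\mu\le0$, no edge inside $T$ lies in a triangle. If $\mu<0$, then $T$ induces a complete bipartite graph with parts $T^+$ and $T^-$. If $\mu=0$, then $G$ takes only the values $0$ and $\gamma$ on $T\times T$.}

For $\mu<0$, (F1) and (\ref{G}) force two vertices of different colors to be adjacent and to have no common neighbor. This also excludes edges inside a color class. For $\mu=0$, the last claim is Lemma~\ref{flip}. Let then $uz$ be an edge inside $T$ that is not a tree edge, and let $uv$ be a tree edge. As $m(v,z)>0$, we get $m(v,z)=\gamma$, and $m(u,z)=0$ by (\ref{msum}).

\item[(F3)] \emph{Every edge $uz$ with $u\in T$ and $z\notin T$ satisfies $m(u,z)<\nu$.}

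This follows from (\ref{msum}), since $m(v,z)>0$ for a tree edge $uv$.

\item[(F4)] \emph{If $\mu<0$, some edge $uz$ with $u\in T$ and $z\notin T$ satisfies $m(u,z)\ge-\mu$.}

Otherwise $G(u,z)<0$ for every such edge. By Lemma~\ref{flip}, $G(\cdot,z)$ is then negative on the whole color class of $u$, so $z$ is adjacent to all of that class. By (F2), two distinct vertices of the same color then have the same neighborhood. Now (F1) gives $\nu=k$, which is false.
\end{itemize}

\begin{lemma}\label{nonpos}
Every large tree has $\mu\le0$.
\end{lemma}

\begin{proof}
Let $K,L$ be the two trees, and use primes for the parameters of $L$. Suppose that $L$ is large and $\mu'>0$.

\medskip\noindent\emph{Step 1: the parameters of the two trees.}
Let $u\in K$ be adjacent to $x\in L$, and let $xy$ be a tree edge. Both $G'(u,x)$ and $G'(u,y)$ are positive, and their sum is $\gamma'$. Hence $G'(u,x)\notin\{0,\gamma'\}$, and all of $L$ is within distance $2$ of $u$. If $|K|\le2$, every vertex of $K$ has a neighbor in $L$, and (F1) gives $D\le2$. So $K$ is large too. If $(\nu,\gamma)=(\nu',\gamma')$, then $G=G'$ has no zero entry on $K\times L$, by Lemma~\ref{flip}. Then (F1) again gives $D\le2$. Hence $(\nu,\gamma)\ne(\nu',\gamma')$.

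In what follows, $e$ and $f$ denote tree edges of $K$ and $L$, respectively. By Lemma~\ref{same}$(ii)$, $e$ and $f$ are never joined by two edges, so some pair is joined by exactly one. For that pair, computing $\chi_e^\top A^2\chi_f$ in two ways by (\ref{msum}) gives
\begin{equation}\label{balance}
\nu+\gamma=\nu'+\gamma',\qquad\text{and therefore}\qquad\gamma\ne\gamma'.
\end{equation}
From now on we use only these facts, the largeness of both trees, and $\max\{\mu,\mu'\}>0$. So $K$ and $L$ may be interchanged.

\medskip\noindent\emph{Step 2: every $e$ is joined to every $f$ by exactly one edge.}
Otherwise, moving $e$ and $f$ along their trees one step at a time, we find a pair at distance exactly $2$. For this pair, $\chi_e^\top A^2\chi_f$ belongs to both $\{\gamma,2\gamma\}$ and $\{\gamma',2\gamma'\}$. We may thus assume that $\gamma'=2\gamma$, and then (\ref{balance}) gives $\nu'=-\mu$. Now (F3) for $L$ contradicts (F4) for $K$.

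\medskip\noindent\emph{Step 3: the edges between the trees.}
By Step 2, the vertices of $K$ with a neighbor in $f$ form a color class $K_f$. Define $L_e$ likewise. If $K_f\ne K_{f'}$ for two tree edges $f,f'$ with a common vertex, then that vertex has no neighbor in $K$, and so $L_e$ does not depend on $e$. Interchanging the trees if necessary, we may assume that $K_f=K^+$ for all $f$. Then $K^-$ has no neighbors in $L$, and $K^+$ splits into sets $X$ and $Y$, whose vertices have neighborhoods $L^+$ and $L^-$ in $L$, respectively. We may assume that $X\ne\emptyset$.

Every vertex of either tree is within distance $2$ of every tree edge of the other. By Lemma~\ref{flip}, there is therefore a number $m_0$ such that, for all $u\in X$, $v\in K^-$, $x\in L^+$, and $y\in L^-$,
\begin{equation}\label{four}
\begin{aligned}
m(u,x)&=m_0,& m(u,y)&=\nu'-m_0,\\
m(v,x)&=\nu-m_0,& m(v,y)&=\gamma-\nu'+m_0.
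\end{aligned}
\end{equation}
The last two numbers count the neighbors of $v$ in $X$ and in $Y$. The first of them is positive by (F3), and their sum is $\gamma'$ by (\ref{balance}).

Suppose that $Y=\emptyset$. Then $\gamma=\nu'-m_0$ and $\gamma'=\nu-m_0$, so $\mu+\mu'\le0$, and one of $\mu,\mu'$ is negative. The edges between the trees are exactly the pairs in $K^+\times L^+$, so by symmetry we may take $\mu<0$. By (F2), a vertex of $K^-$ has degree $|K^+|$. A vertex of $L^+$ has larger degree, a contradiction.

Hence $X$ and $Y$ are both nonempty and play symmetric roles. Every vertex of $K^-$ has neighbors in both, so every vertex of $K$ is within distance $2$ of every vertex of $L$. Also, any two vertices of $L$ of the same color have a common neighbor. Therefore $\tilde d=2$ for the tree edges of $L$, and (\ref{count}) gives
\begin{equation}\label{countL}
(n-2k)\gamma'=2(k-1)(k-\nu').
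\end{equation}
A pair at distance $3$ must lie in a single tree. By (F1), one of $\mu,\mu'$ is zero, and then the other is positive.

\medskip\noindent\emph{Step 4: the case $\mu'=0<\mu$.}
By (F1), the tree edges of $K$ also have $\tilde d=2$, so equality holds in (\ref{count}). Subtracting (\ref{countL}) and using (\ref{balance}), we get $n-2k=2(k-1)$. Hence $k=\nu'+\gamma'=2\nu'$.

Since $L$ is large, we may assume that it contains tree edges $yx$ and $xy'$ with $y\ne y'$ in $L^-$. By (\ref{msum}), $m(y,y')=\nu'$. The common neighbors of $y$ and $y'$ include $x$ and all of $Y$, so $|Y|<\nu'$. By (F2), $y$ has no neighbor in $L^-$. Its neighbors in $L^+$ are adjacent to any $u\in X$, so there are at most $m(u,y)\le\nu'$ of them. Thus $k<2\nu'$, a contradiction.

\medskip\noindent\emph{Step 5: the case $\mu=0<\mu'$.}
Take a tree edge $uv$ with $u\in X$. For every other $u'\in X$ we have $m(u,u')>0$, so $m(u,u')=\gamma$ by (F2), and $m(v,u')=0$ by (\ref{msum}). Also $m(v,u)=0$. As every vertex of $K^-$ has a neighbor in $X$, it follows that $v$ has no neighbor in $K^-$. So all neighbors of $v$ lie in $X\cup Y$, and $k=\gamma'$. By (\ref{countL}), $k$ divides $2\nu'$. Since $0<\nu'<k$, we get $k=2\nu'$.

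Let $m_1$ be the analogue of $m_0$ for $Y\times L^-$. Counting the neighbors of $v$ in $Y$ in two ways by (\ref{four}), we obtain $m_0+m_1=\nu'$. By (F3), both $m_0$ and $m_1$ are positive. Hence $u$ and a vertex $x\in L^+$ have a common neighbor $x'$. By (F2) it is not in $K$, so it is in $L^+$. Then (F1) gives $|X|\le m(x,x')=\nu'-\mu'<\nu'$. Likewise $|Y|<\nu'$, so $v$ has fewer than $2\nu'=k$ neighbors, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{start}]
Let $K$ be a large tree, with parameters $\nu,\gamma,\mu$, and let $L$ be the other tree. By Lemma~\ref{nonpos} and (F2), no edge inside a large tree lies in a triangle.

Suppose first that $L$ is a single edge $xy$ lying in a triangle. Then $x$ and $y$ have the same set $N$ of $k-1$ neighbors in $K$. This set is independent, so $m(u,x)=1$ for $u\in N$. If $\mu<0$, then $K$ induces a complete bipartite graph, and we may assume that $N\subset K^+$. Regularity forces $N=K^+$, and then the vertices of $K^-$ have degree $k-1$, which is impossible. So $\mu=0$. For a tree edge $uv$ with $u\in N$, (\ref{msum}) gives $m(v,x)=\gamma-1$, and this number is positive. Thus $G(u,x)=1\notin\{0,\gamma\}$, and all of $K$ is within distance $2$ of $x$. The completely regular edge $xy$ therefore has $\tilde d=2$, $\tilde b_1=k-2$, and $\tilde c_2=\gamma-1$, so that
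\[
n=k+1+\frac{(k-1)(k-2)}{\gamma-1}.
\]
On the other hand, (\ref{count}) gives $n\ge2+2k(k-1)/\gamma$. Together these yield $k(\gamma-2)\le\gamma(\gamma-3)$, which is false because $2\le\gamma=\nu<k$.

Every triangle has two vertices in the same tree, so we conclude that $\G$ is triangle-free. By (F4), every large tree has $\mu=0$. In particular, $G$ vanishes on all adjacent pairs. If $|L|\le2$, every vertex of $L$ has a neighbor in $K$. Then, by Lemma~\ref{flip}, $G$ takes only the values $0$ and $\gamma$ on $K\times V$, and hence everywhere. If $L$ is large, take tree edges $e$ of $K$ and $f$ of $L$ joined by an edge. By (\ref{msum}), $2\gamma=\chi_e^\top A^2\chi_f=2\gamma'$. Hence $G=G'$, and Lemma~\ref{flip} again shows that all entries of $G$ are $0$ or $\gamma$.

In both cases $c_2=\gamma$ is well defined and $G=\gamma(I+A_2)$. Every tree edge now has $\tilde a_1=c_2-1$, so Lemma~\ref{same} shows that all tree edges have the same intersection numbers.
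\end{proof}

\section{Graphs of diameter two}

Theorem~\ref{main} fails in diameter two, even for a spanning tree. To describe the failure, call a regular graph \emph{exceptional}, with parameters $\nu>\mu>0$, if it contains a triangle and its vertex set splits into two parts with the following properties:
\begin{itemize}
\item two vertices in the same part have $\nu-\mu$ common neighbors if they are adjacent, and $\nu$ otherwise;
\item two vertices in different parts have no common neighbor if they are adjacent, and $\mu$ otherwise;
\item the edges between the parts form a connected spanning subgraph.
\end{itemize}

\begin{theorem}\label{two}
Let $\G$ be a graph with diameter two. Then the following statements are equivalent:
\begin{itemize}
\item[$(a)$] $\G$ has a spanning tree of completely regular edges;
\item[$(b)$] $\G$ is a triangle-free strongly regular graph (possibly $K_{k,k}$) or an exceptional graph.
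\end{itemize}
Moreover, an exceptional graph has diameter two and exactly four distinct eigenvalues, it is not distance-regular, and its completely regular edges are precisely the edges between its two parts.
\end{theorem}

\begin{proof}
Assume $(a)$, and let $\sigma\in\{\pm1\}^V$ be a proper coloring of the tree. By Lemmas~\ref{regular} and \ref{same}, $\G$ is $k$-regular and the tree edges have the same intersection numbers, with $\tilde c_1=1$. If $\tilde d=1$, Lemma~\ref{flip} applied to $Q_1=A$ shows that $\G=K_{k,k}$. If $\tilde d=2$, the same lemma applied to $Q_2$ gives
\begin{equation}\label{exc}
A^2+\mu A-(k-\nu)I=\frac{\nu+\mu}{2}\,J+\frac{\nu-\mu}{2}\,\sigma\sigma^\top .
\end{equation}
This says that the numbers of common neighbors are those listed above, with the color classes as parts. A vertex at distance $2$ from a tree edge is at distance $2$ from both its ends, so $\mu>0$. In particular, $\G$ contains a $2$-path whose ends have different colors. One edge of this path lies within a part, so $\nu-\mu\ge0$. If $\nu=\mu$, then $\G$ is strongly regular and triangle-free. If $\nu>\mu$, it is exceptional.

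Conversely, a triangle-free strongly regular graph of diameter two is bipartite or a generalized odd graph, so it is edge-distance-regular by \cite[Theorem~2.1]{cddfs}. Let $\G$ be exceptional. It is not complete and $\nu,\mu>0$, so its diameter is two. An edge $uv$ between the parts lies in no triangle, and $m(u,z)+m(v,z)$ equals $\nu$ for $z\in\tilde V_1(uv)$ and $\nu+\mu$ for $z\in\tilde V_2(uv)$. Hence $uv$ is completely regular, with $\tilde a_1=\nu-1$ and $\tilde c_2=\nu+\mu$. This proves $(a)$.

An edge within a part lies in a triangle, and it extends to a spanning tree all of whose other edges join the two parts. By Lemma~\ref{regular}, it is not completely regular. Since $a_1$ is not well defined, $\G$ is not distance-regular, and so it has at least four distinct eigenvalues. By (\ref{exc}), $A$ commutes with $\sigma\sigma^\top$, so $\sigma$ is an eigenvector. The eigenvalues on the orthogonal complement of $\sigma$ and the all-one vector are roots of $x^2+\mu x-(k-\nu)$. So there are exactly four.
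\end{proof}

In an exceptional graph the completely regular edges form a bipartite graph. Thus Theorems~\ref{main} and \ref{two} give a statement valid in every diameter, the case of complete graphs being trivial.

\begin{corollary}
A graph with a spanning tree of completely regular edges is edge-distance-regular unless it is exceptional. In particular, it is edge-distance-regular if it is triangle-free, or if one more completely regular edge closes an odd cycle with the tree. \qed
\end{corollary}

\subsection{Examples}

We first show that exceptional graphs exist. They belong to the regular graphs with four eigenvalues studied by Van Dam \cite{vd}, and we do not claim that the graphs below are new, only that they have the stated properties.

Let $q\ge3$ be a prime power, and take as parts two copies of $\mathbb F_q^3$. Join $(x,y,z)$ in the first copy to $(a,b,c)$ in the second when $z+c=ax+by$. This gives the incidence graph of a symmetric net, which is connected. Now also join any two vertices of the same copy that differ only in the last coordinate. The resulting graph has degree $q^2+q-1$. Two vertices of the same part have $q-2$ common neighbors if they are adjacent, and $q$ otherwise. Two vertices of different parts have no common neighbor if they are adjacent, and otherwise they have one in each part. So the graph is exceptional, with $\nu=q$ and $\mu=2$. The proportion of its edges that are completely regular is $q^2/(q^2+q-1)$, which tends to $1$. For $q=3$ it has $54$ vertices and distinct eigenvalues $11,2,-4,-7$.

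Another example comes from the bipartite distance-regular graph on $486$ vertices with intersection array $\{45,44,36,5;1,9,40,45\}$, constructed by Brouwer, Koolen, and Riebeek \cite{bkr}. Its distance matrices satisfy
\[
A_1^2=45I+9A_2,\qquad A_1A_4=5A_3,\qquad A_4^2=22I+2A_2+A_4.
\]
Hence $(A_1+A_4)^2=67I+11A_2+10A_3+A_4$, and $A_1+A_4$ is the adjacency matrix of an exceptional graph with $\nu=11$ and $\mu=10$.

We turn to the sharpness of Theorem~\ref{main}. For $q,D\ge3$, consider the Cartesian product of $K_{q,q}$ with the Hamming graph $H(D-2,q)$. It is regular of diameter $D$, and it is not distance-regular, since only some of its edges lie in triangles. However, every edge in a copy of $K_{q,q}$ is completely regular, with $\tilde c_i=i$ and $\tilde b_i=(D-1-i)(q-1)$. So, in any diameter $D\ge3$, it is not enough that every vertex lie on many completely regular edges. For $q=D=3$ we get a graph on $18$ vertices with a spanning forest of \emph{three} trees of completely regular edges. Thus the number two in Theorem~\ref{main} is best possible.

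Nor is it enough to have one tree containing almost all the vertices. In a projective plane of order $q\ge7$, choose flags $(p,\ell)$ and $(p',\ell')$ with $p\notin\ell'$ and $p'\notin\ell$. In the incidence graph, replace the edges $p\ell$ and $p'\ell'$ by $p\ell'$ and $p'\ell$. The new graph is regular and bipartite. Call a point \emph{good} if it lies on neither $\ell$ nor $\ell'$, and a line \emph{good} if it contains neither $p$ nor $p'$. There are $q^2-q$ of each. A good vertex still has exactly one common neighbor with every other vertex on its side, so all edges between good vertices are completely regular. Each good point is joined by good lines to at least $q^2-3q-1$ good points, which is more than half of them, and each good line contains a good point. So these edges contain a tree missing only $4q+2$ of the $2(q^2+q+1)$ vertices. Yet the graph is not distance-regular, because $p'$ has two common neighbors with each point of $\ell\setminus\ell'$ other than $p$.

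The bound of two trees is optimal as a bound valid for all $D\ge3$. We do not know whether it can be made to grow with $D$. It must remain below $D$ when $D$ is odd, because the middle edge of a path of length $D$ is completely regular.

\begin{thebibliography}{99}

\bibitem{bcn}
A.E. Brouwer, A.M. Cohen, and A. Neumaier, \emph{Distance-Regular Graphs}, Springer-Verlag, Berlin, 1989.

\bibitem{bkr}
A.E. Brouwer, J.H. Koolen, and R.J. Riebeek, A new distance-regular graph associated to the Mathieu group $M_{10}$, \emph{J. Algebraic Combin.} \textbf{8} (1998), 153--156.

\bibitem{cddfs}
M. C\'amara, C. Dalf\'o, C. Delorme, M.A. Fiol, and H. Suzuki, Edge-distance-regular graphs are distance-regular, \emph{J. Combin. Theory Ser. A} \textbf{120} (2013), 1057--1067; arXiv:1210.5649.

\bibitem{cdffg}
M. C\'amara, C. Dalf\'o, J. F\`abrega, M.A. Fiol, and E. Garriga, Edge-distance-regular graphs, \emph{J. Combin. Theory Ser. A} \textbf{118} (2011), 2071--2091.

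\bibitem{vd}
E.R. van Dam, Regular graphs with four eigenvalues, \emph{Linear Algebra Appl.} \textbf{226--228} (1995), 139--162.

\bibitem{dkt}
E.R. van Dam, J.H. Koolen, and H. Tanaka, Distance-regular graphs, \emph{Electron. J. Combin.} (2016), \#DS22; arXiv:1410.6294.

\bibitem{fg}
M.A. Fiol and E. Garriga, An algebraic characterization of completely regular codes in distance-regular graphs, \emph{SIAM J. Discrete Math.} \textbf{15} (2001), 1--13.

\bibitem{gs}
C.D. Godsil and J. Shawe-Taylor, Distance-regularised graphs are distance-regular or distance-biregular, \emph{J. Combin. Theory Ser. B} \textbf{43} (1987), 14--24.

\bibitem{m92}
W.J. Martin, \emph{Completely Regular Subsets}, Ph.D. Thesis, University of Waterloo, 1992.

\bibitem{n92}
A. Neumaier, Completely regular codes, \emph{Discrete Math.} \textbf{106/107} (1992), 353--360.

\bibitem{s14}
H. Suzuki, Completely regular clique graphs, \emph{J. Algebraic Combin.} \textbf{40} (2014), 233--244.

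\end{thebibliography}
\end{document}
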